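\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\can}{\mathrm{can}}
\renewcommand\labelenumi{\rm(\roman{enumi})}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
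\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On del Pezzo varieties and their generic surface sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main results of Kuznetsov and Prokhorov on del Pezzo varieties with terminal singularities: the biregular classification, the ADE classification, and the bound $12-d-r$ for the dimension of a non-conical variety of type~$\rA$. We work with the generic surface section and do not use the minimal model program.
\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry of a del Pezzo surface can be read off from the root system in its Picard lattice. In this paper we show that the same root system leads directly to the classification of del Pezzo varieties of any dimension.

\begin{definition}
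Let $X$ be a projective variety of dimension $n\ge2$ with terminal singularities such that $-K_X=(n-1)A$ for a Cartier class $A$. Set $R(X)=\bigoplus_{j\ge0}H^0(X,jA)$. One says that $X$ is \emph{del Pezzo} if $A$ is ample. It is \emph{almost del Pezzo} if $A$ is nef and big and the morphism $X\to X_\can=\Proj R(X)$ contracts no divisors.
\end{definition}

Throughout the paper we write
\[
d=A^n,\qquad r=\operatorname{rank}\Cl(X).
\]
A \emph{line} is a smooth rational curve of $A$-degree $1$, and $X$ is \emph{conical} if the lines through some point sweep out $X$.

Smooth del Pezzo varieties were classified by Iskovskikh \cite{Isk} and Fujita \cite{Fuj}. Fujita also studied the singular ones, and parts (i)--(iv) of the next theorem are due to him. The complete statement was proved by Kuznetsov and Prokhorov.

\begin{theorem}[{\cite[Theorem~1.2]{KP}}]\label{thm:bireg}
A del Pezzo variety $X$ of dimension $n\ge3$ has $1\le d\le8$, and is isomorphic to
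\begin{enumerate}
\item a sextic hypersurface in the smooth locus of $\PP(1^n,2,3)$, if $d=1$;
\item a quartic hypersurface in the smooth locus of $\PP(1^{n+1},2)$, if $d=2$;
\item a cubic hypersurface in $\PP^{n+1}$, if $d=3$;
\item a complete intersection of two quadrics in $\PP^{n+2}$, if $d=4$.
\end{enumerate}
When $d\ge5$ and $X$ is non-conical, it is isomorphic to
\begin{enumerate}\setcounter{enumi}{4}
\item a complete intersection $\Gr(2,5)\cap\PP^{n+3}\subset\PP^9$, if $d=5$; thus $n\le6$;
\item a complete intersection $(\PP^2\times\PP^2)\cap\PP^{n+4}\subset\PP^8$, or $\PP^1\times\PP^1\times\PP^1$, if $d=6$; thus $n\le4$ and $r\ge2$;
\item the blowup $\Bl_P(\PP^3)$ of a point, if $d=7$;
\item $\PP^3$, if $d=8$.
\end{enumerate}
\end{theorem}

A \emph{linear surface section} $S\subset X$ is a surface cut out by $n-2$ members of $|A|$. A general one is a smooth del Pezzo surface of degree $d$. Following Prokhorov \cite{Pro}, we make $\Cl(X)$ a lattice by means of the form $A^{n-2}\cdot D_1\cdot D_2=D_1|_S\cdot D_2|_S$. Let
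\[
\Xi(X)\subset K_S^\perp\subset\Pic(S)
\]
be the orthogonal complement of the image of $\Cl(X)$. The ADE classification is the following statement.

\begin{theorem}[{\cite[Theorem~1.9]{KP}}]\label{thm:ade}
Let $S$ be a general linear surface section of an almost del Pezzo variety $X$ of dimension $n\ge3$.
\begin{enumerate}
\item Restriction to $S$ identifies $\Cl(X)$ with $\Xi(X)^\perp$. The lattice $\Xi(X)$ is a negative definite root lattice of rank $m=10-d-r$ and of type
\[
\rA_m\ (1\le m\le7),\qquad \rD_m\ (4\le m\le7),\qquad\text{or}\qquad \rE_m\ (6\le m\le8).
\]
\item If $n\ge4$, a general $Y\in|A|$ containing $S$ is almost del Pezzo, and inside $\Pic(S)$ one has $\Cl(Y)=\Cl(X)$ and $\Xi(Y)=\Xi(X)$.
\item Suppose the blowup $X'=\Bl_P(X)$ of a smooth point is almost del Pezzo. Then its general linear surface section $S'$ is the blowup at $P$ of a smooth linear surface section of $X$, and inside $\Pic(S')$ one has $\Cl(X')=\Cl(X)\oplus\ZZ$ and $\Xi(X')=\Xi(X)$.
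\end{enumerate}
\end{theorem}

The \emph{type} of $X$ is the type of $\Xi(X)$. For type $\rA$ we prove \cite[Theorem~1.12]{KP} in a form which makes the vector bundle explicit.

\begin{theorem}\label{thm:bundle}
Let $X$ be a del Pezzo variety of type $\rA_m$ with $n\ge3$ and $r\ge2$. There exist a del Pezzo surface $Z$ of degree $d+m+1$, a smooth curve $C\in|{-K_Z}|$, a line bundle $L$ of degree $m+1$ on $C$, and an exact sequence
\begin{equation}\label{eq:bundle}
0\longrightarrow\cE\longrightarrow\cO_Z^{\oplus(n-1)}\longrightarrow L\longrightarrow0,
\end{equation}
such that $\PP_Z(\cE)$ is almost del Pezzo and $X\cong\PP_Z(\cE)_\can$. Here $c_1(\cE)=K_Z$ and $c_2(\cE)=m+1$. If $X$ is non-conical, the $n-1$ sections of $L$ in \eqref{eq:bundle} are linearly independent.
\end{theorem}

The dimension bound is thus reduced to the equality $h^0(C,L)=m+1$.

\begin{corollary}[{\cite[Corollary~1.14]{KP}}]\label{cor:bound}
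Every del Pezzo variety of dimension $n\ge3$ satisfies $d+r\le9$. A non-conical one of type $\rA$ satisfies $n\le12-d-r$.
\end{corollary}

The proofs in \cite{KP} follow the approach of \cite{JP} and \cite{Pro}. They run the minimal model program on a $\QQ$-factorialization, using \cite{BCHM}, and classify the extremal contractions, using \cite{AT}. They then classify the resulting vector bundles on $\PP^2$ and $\PP^1\times\PP^1$ and quadric bundles over $\PP^1$, and identify $X$ and $\Xi(X)$ case by case. None of these steps is needed below. They also yield the finer birational lists and uniqueness statements of \cite{KP}, which we do not reprove.

Our argument starts from the fact that $\Cl(X)$ is the Galois invariant part of the Picard lattice of a generic surface section. By Steinberg's theorem on stabilizers in reflection groups, $\Xi(X)$ then comes from a subdiagram of $\rE_8$. A computation with correspondences shows that this subdiagram is connected. If it is empty or of type $\rA$, a discrepancy computation compares $X$ with a product $Z\times\PP^{n-2}$. This excludes the empty diagram and gives Theorem~\ref{thm:bundle}. Once $\Cl(X)$ is known, Theorem~\ref{thm:bireg} follows by lifting equations from a linear section.

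Several ingredients come from earlier work. The description of $\Cl(X)$ by invariants and the use of monodromy for Theorem~\ref{thm:ade}(ii) are taken from \cite[Proposition~3.3]{KP}; we include proofs. For smooth projective varieties, the link between finite monodromy and irreducible root systems is due to Deligne \cite{Del}, and Lvovski \cite{Lvo} worked it out for threefolds. Di Gennaro and Franco \cite[Corollary~3.7]{DGF} proved irreducibility of monodromy for hyperplane sections of varieties with isolated singularities, which gives a topological alternative to \S\ref{ss:irr} for $d\ge3$. The method of Lemma~\ref{lem:cycles} is borrowed from work on the Franchetta conjecture \cite{PSY,FLV}. Lemma~\ref{lem:constant} is an easy case of the Torelli theorem for anticanonical pairs \cite{Mer}, and the divisor $\Gamma$ of \S\ref{sec:bundles} is a spectral cover in the spirit of \cite{FMW}. The sequence \eqref{eq:bundle} is the Lazarsfeld--Mukai construction \cite{Laz}. The Pfaffian description in degree $5$ is well known; see, e.g., \cite[\S2.1]{BKR}.

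\medskip

The plan is the following. In \S\ref{sec:sections} we set up the family of surface sections. In \S\ref{sec:roots} we study the root system of $X$. In \S\ref{sec:bundles} we construct the projective bundle. The statements above are deduced in \S\ref{sec:proofs}.

\medskip\noindent{\bf Conventions.}
The ground field $\Bbbk$ is algebraically closed of characteristic zero. Projectivizations parameterize one-dimensional subspaces.

\section{Linear sections of del Pezzo varieties}\label{sec:sections}

In \S\S\ref{sec:sections}--\ref{sec:bundles} we fix a del Pezzo variety $X$ of dimension $n\ge3$. We denote its smooth locus by $X^\circ$ and set $V=H^0(X,A)$.

\subsection{Ladders}

As in \cite{KP}, the starting point is the existence of good divisors.

\begin{theorem}[{\cite{Ale}, \cite[Main Theorem]{Amb}}]
Let $Y$ be a projective klt variety of dimension $k\ge2$ with $-K_Y=(k-1)A$, where $A$ is ample and Cartier. Then $|A|$ is non-empty and its general member is a normal klt variety.
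\end{theorem}

By adjunction we may apply this repeatedly. We obtain a \emph{ladder}
\[
C=X_1\subset S=X_2\subset\dots\subset X_n=X,
\]
where $X_{k-1}\subset X_k$ is the zero locus of a general section $s_k$ of $A$, and $C$ is a smooth elliptic curve of degree $d$. Kawamata--Viehweg vanishing and Serre duality give $H^1(X_k,jA)=0$ for $k\ge2$ and all $j$. Hence
\begin{equation}\label{eq:ladder}
R(X_k)/(s_k)=R(X_{k-1}).
\end{equation}
Comparing with $C$, we see that $|A|$ has one base point if $d=1$, is free if $d\ge2$, and is very ample if $d\ge3$. Each $X_k$ is smooth along its smooth complete intersection $C$, and is terminal away from the base point by Bertini's theorem \cite[Lemma~5.17]{KM}. So $X_k$ is del Pezzo for $k\ge2$; in particular, $S$ is smooth.

Every smooth linear surface section lies in $X^\circ$, so there is a restriction map $\Cl(X)\to\Pic(S)$. These surfaces form a smooth family over an open subset of the affine space $V^{n-2}$, and their Picard lattices form a local system. Consequently, up to isometry, \emph{the map $\Cl(X)\to\Pic(S)$ is the same for all smooth linear surface sections}, including those defined over algebraically closed extensions of $\Bbbk$.

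\subsection{Surfaces through a fixed curve}\label{ss:family}

The equations of $C$ define a morphism
\[
\rho\colon\tX=\Bl_C(X)\longrightarrow B=\PP^{n-2},
\]
whose fibers are the linear sections of $X$ cut out by $n-2$ independent equations of $C$. The exceptional divisor is $E=C\times B$. Writing $F$ for the pullback of the hyperplane class of $B$, we have
\begin{equation}\label{eq:canonical}
F=A-E,\qquad K_{\tX}-\rho^*K_B=-E.
\end{equation}
Every component of a fiber has dimension at least $2$. Since $A$ is ample, the remaining equation of $C$ vanishes on a curve in this component, and so the component contains $C$. But the fiber is a smooth surface along $C$. Hence all fibers are irreducible surfaces and $\rho$ is smooth along $E$. It follows that the prime divisors of $\tX$ not dominating $B$ are exactly the pullbacks $\rho^*T$ of the prime divisors $T\subset B$.

Let $\KK=\Bbbk(B)$. Let $S_\eta$ be the generic fiber of $\rho$, a smooth del Pezzo surface over $\KK$, and let $\bar S$ be the geometric generic fiber. We denote by $G$ the image of the absolute Galois group of $\KK$ in the group of isometries of $\Pic(\bar S)$.

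\begin{proposition}\label{prop:invariants}
Restriction gives an isomorphism $\Cl(X)\cong\Pic(\bar S)^G$.
\end{proposition}

\begin{proof}
The map $\Cl(\tX)\to\Pic(S_\eta)$ is onto. Its kernel is generated by the divisors $\rho^*T$, hence by $F$. Therefore
\[
\Pic(S_\eta)=(\Cl(X)\oplus\ZZ E)/\ZZ(A-E)\cong\Cl(X).
\]
Any point of $C$ gives a $\KK$-point of $S_\eta$, so $\Pic(S_\eta)=\Pic(\bar S)^G$.
\end{proof}

From now on we regard $\Cl(X)$ as a sublattice of $\Pic(S)$. In particular, it is torsion free.

\section{Root system of a del Pezzo variety}\label{sec:roots}

In this section we show that $\Xi(X)$ is either zero or an irreducible root lattice.

\subsection{Roots}\label{ss:roots}

We recall some facts about a del Pezzo surface $S$ of degree $d$; see \cite[\S\S23--26]{Man}, the cases $d\ge7$ being elementary. Let $\Delta_S$ be the set of \emph{roots}, that is, of classes $\alpha\in K_S^\perp$ with $\alpha^2=-2$. The isometries of $\Pic(S)$ fixing $K_S$ form the Weyl group $W(\Delta_S)$, and they permute the classes of lines. If $S$ is the blowup of $N=9-d$ points of $\PP^2$, we use the standard basis $h,e_1,\dots,e_N$ of $\Pic(S)$. For $d\le6$ the classes
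\[
\alpha_0=h-e_1-e_2-e_3,\qquad\alpha_i=e_i-e_{i+1}\quad(1\le i<N)
\]
form a basis of both the root system $\Delta_S$ and the lattice $K_S^\perp$. The type of $\Delta_S$ is $\rE_8,\rE_7,\rE_6,\rD_5,\rA_4,\rA_2\times\rA_1$ for $d=1,\dots,6$. It is $\rA_1$ if $d=7$ or $S=\PP^1\times\PP^1$. The two remaining surfaces have no roots.

Set $\Delta(X)=\Delta_S\cap\Xi(X)$.

\begin{proposition}\label{prop:roots}
Every isometry of $\Pic(S)$ fixing $\Cl(X)$ pointwise lies in $W(\Delta(X))$, and
\[
\Cl(X)=\Delta(X)^\perp=\Xi(X)^\perp.
\]
Moreover, the lattice $\Xi(X)$ is generated by a subset of a basis of $\Delta_S$.
\end{proposition}

\begin{proof}
Such an isometry fixes $K_S=-A|_S$, so it lies in $W(\Delta_S)$. Steinberg's theorem says that the pointwise stabilizer of a set of vectors in a finite reflection group is generated by the reflections it contains \cite[Theorem~1.12]{Hum}. This gives the first claim. In particular $G\subset W(\Delta(X))$, and so
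\[
\Delta(X)^\perp\subset\Pic(\bar S)^G=\Cl(X)\subset\Xi(X)^\perp\subset\Delta(X)^\perp.
\]
Thus all these lattices coincide, and $\Delta(X)$ spans $\Xi(X)_\QQ$.

Since $\Delta(X)$ is the intersection of $\Delta_S$ with a vector subspace, a basis of $\Delta(X)$ extends to a basis of $\Delta_S$ \cite[VI, \S1, Proposition~24]{Bou}. It therefore generates a saturated sublattice of $\Pic(S)$, which must be $\Xi(X)$.
\end{proof}

\subsection{Irreducibility}\label{ss:irr}

Here we use the family of all linear surface sections. Let $\LL$ be the function field of $V^{n-2}$, let $S_\LL\subset X^\circ_\LL$ be the generic linear surface section, and take for $S$ its base change to $\bar\LL$. Let $\Lambda\subset S\times S$ be the set of pairs of points imposing at most one condition on $|{-K_S}|$, or equivalently on $|A|$. A class $\Pi\in\CH^2(S\times S)$ acts on $\Pic(S)$ by $\Pi_*D=p_{2*}(\Pi\cdot p_1^*D)$.

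\begin{lemma}\label{lem:cycles}
For every $\Pi\in\CH^2(S_\LL\times S_\LL)$ there is a $2$-cycle $\Pi'$ supported on $\Lambda$ such that $\Pi_*D-\Pi'_*D\in\Cl(X)$ for all $D\in\Pic(S)$.
\end{lemma}

\begin{proof}
Let $O\subset X^\circ\times X^\circ$ be the open set of pairs imposing two conditions on $|A|$. Consider
\[
\mathscr V=\{(x,y,s)\in O\times V^{n-2}\mid s(x)=s(y)=0\}.
\]
This is a vector bundle over $O$, and its generic fiber over $V^{n-2}$ is $(S_\LL\times S_\LL)\setminus\Lambda$. Hence all the pullback maps
\[
\CH^2(X^\circ\times X^\circ)\to\CH^2(O)\to\CH^2(\mathscr V)\to\CH^2\big((S_\LL\times S_\LL)\setminus\Lambda\big)
\]
are surjective. By the localization sequence, $\Pi=\Theta|_{S\times S}+\Pi'$, where $\Theta\in\CH^2(X^\circ\times X^\circ)$ and $\Pi'$ is supported on $\Lambda$.

The projection $S\times X^\circ_{\bar\LL}\to X^\circ_{\bar\LL}$ is smooth and proper. By base change, $(\Theta|_{S\times S})_*D$ is the restriction to $S$ of the divisor class $p_{2*}(\Theta|_{S\times X^\circ}\cdot p_1^*D)$ on $X^\circ_{\bar\LL}$. Spreading this class out over a $\Bbbk$-variety, we see that it is algebraically equivalent to a class defined over $\Bbbk$. Algebraic and linear equivalence agree on $S$, so its restriction lies in $\Cl(X)$.
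\end{proof}

\begin{lemma}\label{lem:dichotomy}
If a $2$-cycle $\Pi'$ is supported on $\Lambda$, then the map
\[
\Pi'_*\colon(K_S^\perp)_\QQ\longrightarrow\Pic(S)_\QQ/\QQ K_S
\]
is zero or bijective.
\end{lemma}

\begin{proof}
For $d\ge3$ the set $\Lambda$ is the diagonal. For $d=2$ it is the union of the diagonal and the graph of the Geiser involution, which acts on $K_S^\perp$ by $-1$. In both cases $\Pi'$ acts on $K_S^\perp$ by a scalar.

Let $d=1$. Then $\Lambda$ consists of the pairs lying on a common member of the pencil $|{-K_S}|$. Let $J$ be the generic member, an elliptic curve over $\bar\LL(t)$ with origin at the base point $x_0$, and set $J'=J\setminus\{x_0\}$. Thus $J'$ is the generic fiber of $S\setminus\{x_0\}\to\PP^1$. All members of the pencil have degree $1$, so they are integral. Hence restriction gives isomorphisms
\[
K_S^\perp\cong\Pic(S)/\ZZ K_S\cong\Pic(J')\cong\Pic^0(J).
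\]
The flat base change of $\Pi'$ along $J'\to S$ in the second factor is a $1$-cycle supported on $J\times J'$. Its closure in $J\times J$ is a correspondence, which induces an endomorphism of the elliptic curve $J$. By flat base change, the above isomorphisms identify $\Pi'_*$ with the action of this endomorphism on $\Pic^0(J)$. An endomorphism of an elliptic curve is zero or an isogeny. In the second case the dual isogeny shows that it is invertible on $\Pic^0(J)_\QQ$.
\end{proof}

\begin{proposition}\label{prop:irreducible}
If $\Delta(X)$ is non-empty, it is irreducible.
\end{proposition}

\begin{proof}
Let $\Delta_1$ be an irreducible component. The Galois group of $\LL$ fixes $\Cl(X)$. By Proposition~\ref{prop:roots} it acts through $W(\Delta(X))$, and hence preserves $\Delta_1$. So the class $\sum_{\alpha\in\Delta_1}\alpha\times\alpha$ is Galois invariant, and a positive multiple $\Pi$ of it comes from $\CH^2(S_\LL\times S_\LL)$.

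Up to a non-zero factor, $\Pi_*D=\sum_{\alpha\in\Delta_1}(D\cdot\alpha)\alpha$. As $K_S^\perp$ is negative definite, the image of
\[
\Pi_*\colon(K_S^\perp)_\QQ\longrightarrow\Pic(S)_\QQ/\Cl(X)_\QQ\cong\Xi(X)_\QQ
\]
is the span of $\Delta_1$. By Lemmas~\ref{lem:cycles} and~\ref{lem:dichotomy} this map is zero or surjective. Therefore $\Delta_1$ spans $\Xi(X)_\QQ$, and $\Delta_1=\Delta(X)$.
\end{proof}

\section{Projective bundles}\label{sec:bundles}

In this section we return to the notation of \S\ref{ss:family} and assume that
\begin{equation}\label{eq:assumption}
\text{either $\Delta(X)=\varnothing$, or $\Delta(X)$ has type $\rA_m$ and $r\ge2$.}
\end{equation}
The same argument will exclude the first case and describe $X$ in the second.

\subsection{Contraction of the generic fiber}

\begin{lemma}\label{lem:lines}
In the second case of \eqref{eq:assumption} there are $m+1$ disjoint lines on $\bar S$ whose pairwise differences form $\Delta(X)$.
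\end{lemma}

\begin{proof}
We have $d=10-r-m\le7$. For $d=7$ take $e_1,e_2$. For $d\le6$, Proposition~\ref{prop:roots} and the conjugacy of bases allow us to assume that $\Delta(X)$ is generated by a chain in the diagram $\{\alpha_i\}$. Every chain is a segment of one in the left column below. Up to sign, each of these consists of the consecutive differences of the disjoint lines on its right, where $\ell_{ij}=h-e_i-e_j$:
\[
\begin{array}{l|l}
\alpha_1,\dots,\alpha_{N-1}& e_1,\dots,e_N\\
\alpha_0,\alpha_3,\dots,\alpha_{N-1}& \ell_{12},e_3,\dots,e_N\\
\alpha_2,\alpha_3,\alpha_0& \ell_{34},\ell_{24},\ell_{23},e_1\\
\alpha_1,\alpha_2,\alpha_3,\alpha_0& \ell_{15},\ell_{25},\ell_{35},\ell_{45},\,2h-e_1-\dots-e_5.
\end{array}
\]
The last row is needed only for $m=4$, and then $N=m+r-1\ge5$.
\end{proof}

Let $I$ be this set of lines. In the first case of \eqref{eq:assumption} put $I=\varnothing$. The group $G\subset W(\Delta(X))$ permutes $I$, so the contraction $f\colon S_\eta\to Z'$ of these lines is defined over $\KK$. Each line meets $C_\KK$ transversally at one point. Hence $f$ embeds $C_\KK$ into the del Pezzo surface $Z'$ as an anticanonical curve, and $f$ is the blowup of a reduced divisor $\Gamma_\eta\subset C_\KK$.

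\begin{lemma}\label{lem:constant}
The embedding $C_\KK\subset Z'$ is the base change of an embedding $C\subset Z$ into a del Pezzo surface over $\Bbbk$.
\end{lemma}

\begin{proof}
Every class in $\Pic(Z'_{\bar\KK})$ is orthogonal to $\Delta(X)$, so it comes from $\Cl(X)$. It is therefore defined over $\KK$, and its restriction to $C_\KK$ is defined over $\Bbbk$.

Suppose $Z'_{\bar\KK}$ is a blowup of $\PP^2$, with line class $h$. The restriction map $H^0(Z',h)\to H^0(C,h|_C)\otimes\KK$ is an injection of three-dimensional spaces. So $h$ defines a birational morphism $Z'\to\PP^2_\KK$ extending an embedding $C\subset\PP^2$ defined over $\Bbbk$. Each blown-up point is the zero of a section of the degree $1$ bundle $e_i|_C$, so it is a $\Bbbk$-point of $C$. We take for $Z$ the blowup of these points.

If $Z'_{\bar\KK}\cong\PP^1\times\PP^1$, the same argument applied to the two rulings gives an isomorphism $Z'\cong(\PP^1\times\PP^1)_\KK$ whose restriction to $C$ is defined over $\Bbbk$.
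\end{proof}

\subsection{Vertical divisors}

We have obtained a birational map $\tX\dashrightarrow Z\times B$ over $B$, and we use it to identify the function fields. The next lemma is where terminality is essential.

\begin{lemma}\label{lem:vertical}
For every prime divisor $T\subset B$, the divisors $Z\times T\subset Z\times B$ and $\rho^*T\subset\tX$ define the same valuation.
\end{lemma}

\begin{proof}
By \eqref{eq:canonical} there is a rational section $\Omega$ of $\omega_{\tX/B}$ with divisor $-E$. Its residue along $E=C\times B$ is a global section of $\omega_{E/B}$, so it is the pullback of a non-zero $1$-form on $C$. Let $\Omega_Z$ be the $2$-form on $Z$ with divisor $-C$ and the same residue. On $S_\eta$ the forms $\Omega$ and $f^*\Omega_Z$ have the same divisor and the same residue, so they are equal.

Shrink $B$ around the generic point of $T$, so that $T$ is smooth and $\omega_B$ has a generator $\theta$. Let $v$ be the valuation of $Z\times T$; its center on $\tX$ maps onto $T$. The $n$-form $\Omega\wedge\theta=\Omega_Z\wedge\theta$ has divisor $-E$ on $\tX$ and order zero along $Z\times T$. Since $v(\rho^*T)=1$, the discrepancies of $v$ are
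\[
a(v;\tX,E)=0,\qquad a(v;\tX,E+\rho^*T)=-1.
\]

Suppose the center of $v$ lies in $E$. Near $E$ the divisor $E+\rho^*T$ has simple normal crossings, so the center of a valuation with discrepancy $-1$ is one of its strata. The center is therefore $E\cap\rho^*T=C\times T$. This gives a dominant rational map $Z\times T\dashrightarrow C\times T$ over $T$, which is impossible because $Z$ is rational and $C$ is elliptic.

So the center meets $\tX\setminus E\cong X\setminus C$, and $a(v;\tX)=0$. As $X$ is terminal, the center is a divisor. The only prime divisor over $T$ is $\rho^*T$.
\end{proof}

Let $\Gamma\subset C\times B$ be the closure of $\Gamma_\eta$. The divisors dominating $B$ are visible on the generic fiber, and Lemma~\ref{lem:vertical} accounts for all the others. This gives the following.

\begin{corollary}\label{cor:divisors}
As valuations, the prime divisors of $\tX$ are those of $Z\times B$ together with the exceptional divisors of the blowups of the generic points of $\Gamma$. In particular, for $b\in\ZZ$ the linear system $|E+bF|$ is identified with the system of members of $|\cO_Z(C)\boxtimes\cO_B(b)|$ containing $\Gamma$.
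\end{corollary}

\subsection{Elementary transformation}

\begin{proposition}\label{prop:bundle}
The case $\Delta(X)=\varnothing$ does not occur. In the second case of \eqref{eq:assumption}, the variety $X$ is isomorphic in codimension one to $\PP_Z(\cE)$, where $\cE$ is as in \eqref{eq:bundle} and $\deg L=m+1$.
\end{proposition}

\begin{proof}
The divisor $\Gamma\subset C\times B$ has class $L\boxtimes\cO_B(c)$, where $\deg L=|I|$ and $c\ge0$. We claim that $c=1$.

If $c=0$, then $\Gamma=\Gamma_0\times B$ and $\Bl_{\Gamma_0}(Z)$ is a del Pezzo surface of degree $d$. Corollary~\ref{cor:divisors} with $b=0$ gives $\dim|E|=d>0$. This is absurd, since $E$ is exceptional.

If $c\ge2$, then every member of $|\cO_Z(C)\boxtimes\cO_B(1)|$ containing $\Gamma$ contains $C\times B$. By Corollary~\ref{cor:divisors} with $b=1$, the divisor $E$ is a fixed component of $|E+F|=|A|$. This is also absurd, since $C$ is not in the base locus of $|A|$ on $X$.

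So $c=1$. In particular $\Gamma\ne\varnothing$, which excludes the first case of \eqref{eq:assumption}. In homogeneous coordinates $t_i$ on $B$ we have
\[
\Gamma=\{t_1\gamma_1+\dots+t_{n-1}\gamma_{n-1}=0\},\qquad\gamma_i\in H^0(C,L).
\]
A common zero of the $\gamma_i$ would be a $\KK$-point of $\Gamma_\eta$. The corresponding line in $I$ would be $G$-invariant, hence orthogonal to $\Delta(X)$, contrary to Lemma~\ref{lem:lines}. So the $\gamma_i$ define an epimorphism $\cO_Z^{\oplus(n-1)}\to L$. Its kernel $\cE$ is locally free.

The induced map $Z\times B\dashrightarrow\PP_Z(\cE)$ is an elementary transformation. Locally on $Z$, choose an equation $u$ of $C$ and fiber coordinates in which $\Gamma=\{u=t_1=0\}$. Then the map is
\[
(t_1:t_2:\dots:t_{n-1})\longmapsto(t_1:ut_2:\dots:ut_{n-1}).
\]
It blows up $\Gamma$ and contracts the strict transform of $C\times B$. By Corollary~\ref{cor:divisors}, the prime divisors of $\PP_Z(\cE)$ are those of $\tX$ other than $E$. These are the prime divisors of $X$.
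\end{proof}

\section{Proofs of the classification theorems}\label{sec:proofs}

\subsection{ADE classification}

\begin{proof}[Proof of Theorem~\ref{thm:ade}]
The morphism $X\to X_\can$ is small and crepant, so $X_\can$ is a del Pezzo variety with the same class group. This morphism is an isomorphism over the smooth locus of $X_\can$, which contains all smooth linear surface sections and the base point of $|A|$, if there is one. In particular, for $n\ge4$ a general $Y\in|A|$ is terminal and meets the exceptional locus properly, so it is almost del Pezzo. Thus in (i) and (ii) we may assume that $X$ is del Pezzo.

(i) By Propositions~\ref{prop:invariants} and~\ref{prop:roots} we have $\Cl(X)=\Xi(X)^\perp$, and $\Xi(X)$ is the root lattice of a subdiagram of $\rE_8$. Its rank is $10-d-r$. The subdiagram is non-empty by Proposition~\ref{prop:bundle} and connected by Proposition~\ref{prop:irreducible}. The non-empty connected subdiagrams of $\rE_8$ are those in the statement.

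(ii) Choose a general curve section $C\subset S$. Then $Y$ corresponds to a general hyperplane in $B=\PP^{n-2}$. Over the locus where the fibers of $\rho$ are smooth, their Picard lattices are trivialized by an irreducible \'etale Galois covering with group $G$. Since $\dim B\ge2$, this covering stays irreducible over a general hyperplane, by Bertini's theorem. So $X$ and $Y$ have the same group $G$, and Proposition~\ref{prop:invariants} gives $\Cl(Y)=\Pic(S)^G=\Cl(X)$. Hence $\Xi(Y)=\Xi(X)$.

(iii) Let $E_P\cong\PP^{n-1}$ be the exceptional divisor, so that $-K_{X'}=(n-1)(A-E_P)$. The surface $S'$ is cut out by $n-2$ sections of $A$ vanishing at $P$. Their differentials at $P$ cut out the linear space $S'\cap E_P$, which has positive dimension. It is a line, for otherwise $S'$ would be a plane with anticanonical bundle $\cO(1)$. So the differentials are independent, the sections cut out a smooth surface $S\subset X$, and $S'=\Bl_P(S)$.

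The surface $S$ is del Pezzo, so $A|_S$ is ample and $S$ is also a smooth linear section of $X_\can$. The restriction map for $X'$ is the direct sum of $\Cl(X)\to\Pic(S)$ and the map taking $E_P$ to the exceptional line of $S'$. Both equalities follow.
\end{proof}

\subsection{Biregular classification}

By \eqref{eq:ladder}, the ring $R(X_k)$ is the quotient of $R(X)$ by a regular sequence of elements of degree one. By the graded Nakayama lemma, these elements together with lifts of generators of $R(X_k)$ generate $R(X)$, and the graded Betti numbers of the two presentations agree. Moreover, \emph{homogeneous equations of $X$ generate its ideal as soon as their restrictions generate the ideal of $X_k$}. For $d\ge6$ we also need to lift sections of Weil divisors.

\begin{lemma}\label{lem:lift}
Let $d\ge6$ and let the ladder be general. If $D\in\Cl(X)$ restricts to the class of a smooth rational curve $Q\subset S$ of degree at most $4$, then $H^0(X,\cO_X(D))\to H^0(S,\cO_S(Q))$ is surjective.
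\end{lemma}

\begin{proof}
The curve $Q$ is a rational normal curve. Indeed, otherwise it would be a quartic in $\PP^3$ lying on a single quadric surface. Since $S\subset\PP^d$ is cut out by quadrics, $S$ would contain that surface. Hence $H^0(S,jA)\to H^0(Q,jA)$ is onto for $j\ge0$, and so $H^1(S,jA-Q)=0$. By Serre duality,
\begin{equation}\label{eq:vanishing}
H^1(S,Q-jA)=0\qquad\text{for }j\ge1.
\end{equation}

There are finitely many classes $D$ as in the statement, so for a general ladder the sheaves $\cF_k=\cO_X(D)|_{X_k}$ are reflexive \cite[\S1.1]{HL}. For $k\ge2$ they have depth at least $2$ at closed points, and so $H^1(\cF_k(-jA))=0$ for $j\gg0$ by the Enriques--Severi--Zariski lemma. Consider the sequences
\[
0\to\cF_k(-(j+1)A)\to\cF_k(-jA)\to\cF_{k-1}(-jA)\to0.
\]
Starting from \eqref{eq:vanishing}, induction on $k$ and descending induction on $j$ give $H^1(\cF_k(-jA))=0$ for all $k\ge2$ and $j\ge1$. The sequences with $j=0$ now show that sections lift at each step.
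\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bireg}]
For $d=1,2,3,4$ the ring $R(C)$ presents $C$ as a sextic in $\PP(1,2,3)$, a quartic in $\PP(1,1,2)$, a plane cubic, or an intersection of two quadrics in $\PP^3$. Lifting these presentations gives (i)--(iv). The singular points of the ambient weighted projective space lie in the weighted plane of $C$ but not on $C$, so they are not on $X$.

Let $d\ge5$, so that $X\subset\PP(V^\vee)$ has codimension $d-2$. It is enough to find one of the listed varieties $\Sigma\subset\PP(M)$ of degree $d$ and a linear map
\[
\lambda\colon V^\vee\longrightarrow M
\]
such that the pullbacks of the equations of $\Sigma$ generate the ideal of $X$. Indeed, any non-zero vector in the kernel of $\lambda$ is then a vertex of $X$. So for non-conical $X$ the map $\lambda$ is injective and $X=\Sigma\cap\PP(V^\vee)$. This intersection is proper because $\Sigma$ also has codimension $d-2$. If $\dim\Sigma=3$, we get $X=\Sigma$.

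Let $d=5$. The ideal of $X$ has the same Betti numbers as that of an elliptic normal quintic, so its minimal resolution has the shape
\[
0\to\cO(-5)\to\cO(-3)^{\oplus5}\to\cO(-2)^{\oplus5}\to\mathscr I_X\to0.
\]
By the Buchsbaum--Eisenbud theorem \cite{BE}, the middle map in the resolution of a Gorenstein ideal of codimension $3$ can be chosen skew-symmetric, and its submaximal Pfaffians generate the ideal. Here it is a $5\times5$ matrix of linear forms, that is, a map $\lambda\colon V^\vee\to\wedge^2\Bbbk^5$. Its Pfaffians are the pullbacks of the Pl\"ucker equations of $\Sigma=\Gr(2,5)$.

Let $d\ge6$. The root system $\Delta(X)$ is non-empty and irreducible. By \S\ref{ss:roots} we have $d\le8$, and we are in one of the following cases:
\[
\begin{array}{c|l|c|l}
d&\text{condition}&\Sigma&\text{classes on }S\\\hline
6&\Delta(X)\subset\{e_i-e_j\}&\PP^2\times\PP^2&h,\ \ 2h-e_1-e_2-e_3\\
6&\Delta(X)=\{\pm\alpha_0\}&(\PP^1)^3&h-e_1,\ \ h-e_2,\ \ h-e_3\\
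7&\Delta(X)=\{\pm(e_1-e_2)\}&\Bl_P(\PP^3)&h-e_1-e_2,\ \ h,\ \ 2h-e_1-e_2\\
8&S=\PP^1\times\PP^1&\PP^3&-\tfrac12K_S.
\end{array}
\]
In each case $S$ is unique up to isomorphism, so we can identify it with a linear surface section of the toric del Pezzo variety $\Sigma$. The last column lists the restrictions to $S$ of the classes of the torus invariant prime divisors of $\Sigma$. They are orthogonal to $\Delta(X)$, so $\Pic(\Sigma)\subset\Cl(X)$ inside $\Pic(S)$. In particular, $r\ge2$ for $d=6$.

Each of these classes is represented by a smooth rational curve of degree at most $4$. By Lemma~\ref{lem:lift}, the restrictions to $S$ of the Cox coordinates of $\Sigma$ lift to $X$. The Cox ring of $\Sigma$ is the polynomial ring in these coordinates, so the lifts define a graded ring homomorphism
\[
\bigoplus_{D\in\Pic(\Sigma)}H^0(\Sigma,D)\longrightarrow\bigoplus_{D\in\Pic(\Sigma)}H^0(X^\circ,D).
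\]
Keeping only the multiples of $A$, we get a homomorphism $R(\Sigma)\to R(X)$ compatible with restriction to $S$. Let $\lambda$ be the dual of its component of degree one. The pullbacks of the equations of $\Sigma$ vanish on $X$. Their restrictions generate the ideal of $S$, because $S$ is a linear section of $\Sigma$. Hence they generate the ideal of $X$.
\end{proof}

\subsection{Type $\rA$}

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
Take $Z$, $L$ and $\cE$ from Proposition~\ref{prop:bundle}. Since $f$ contracts $m+1$ lines, $K_Z^2=d+m+1$ and $\cO_Z(C)|_C=A|_C\otimes L$. The sequence \eqref{eq:bundle} gives $c_1(\cE)=-C=K_Z$ and $c_2(\cE)=\deg L=m+1$. Hence $-K_{\PP_Z(\cE)}=(n-1)H$, where $H$ is the relative hyperplane class. As $\Cl(X)$ is torsion free, $H$ corresponds to $A$. Therefore $H$ is big and
\begin{equation}\label{eq:ring}
R(X)=\bigoplus_{j\ge0}H^0(Z,\Sym^j\cE^\vee).
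\end{equation}
Dualizing \eqref{eq:bundle}, we obtain
\[
0\longrightarrow\cO_Z^{\oplus(n-1)}\longrightarrow\cE^\vee\longrightarrow A|_C\longrightarrow0.
\]
Since $H^1(Z,\cO_Z)=0$, the bundle $\cE^\vee$ is globally generated outside at most one point, so $H$ is nef. By \eqref{eq:ring} we have $\PP_Z(\cE)_\can=X$. The morphism to $X$ contracts no divisors by Proposition~\ref{prop:bundle}, so $\PP_Z(\cE)$ is almost del Pezzo.

Suppose the sections $\gamma_i$ are linearly dependent. Then $\cE$ has a direct summand $\cO_Z$, and \eqref{eq:ring} gives $R(X)=R'[x]$ with $\deg x=1$. Evaluation at any point of $\Proj R'$ other than the base point of $|A|$ is a graded surjection $R'\to\Bbbk[y]$ with $\deg y=1$. It defines a line $\Proj\Bbbk[y,x]\subset X$ through the point $\Proj\Bbbk[x]$. These lines sweep out $X$, so $X$ is conical.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
The first inequality says that $m\ge1$, which is part of Theorem~\ref{thm:ade}. Let $X$ be non-conical of type $\rA_m$. If $r\ge2$, Theorem~\ref{thm:bundle} gives
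\[
n-1\le h^0(C,L)=m+1=11-d-r.
\]
If $r=1$, then $\Xi(X)=K_S^\perp$, which has type $\rA$ only for $d=5$ and $d=8$. In these cases Theorem~\ref{thm:bireg} gives $n\le6$ and $n=3$, respectively.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[Ale]{Ale} V.~Alexeev, \emph{Theorems about good divisors on log Fano varieties (case of index $r>n-2$)}, Lecture Notes in Math. 1479, Springer, 1991, 1--9.

\bibitem[Amb]{Amb} F.~Ambro, \emph{Ladders on Fano varieties}, J. Math. Sci. 94 (1999); arXiv:alg-geom/9710005.

\bibitem[AT]{AT} M.~Andreatta, L.~Tasin, \emph{Fano--Mori contractions of high length on projective varieties with terminal singularities}, Bull. Lond. Math. Soc. 46 (2014).

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

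\bibitem[BKR]{BKR} G.~Brown, M.~Kerber, M.~Reid, \emph{Fano 3-folds in codimension 4, Tom and Jerry. Part I}, Compos. Math. 148 (2012); arXiv:1009.4313.

\bibitem[BE]{BE} D.~Buchsbaum, D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.

\bibitem[Del]{Del} P.~Deligne, \emph{Le th\'eor\`eme de Noether}, SGA 7 II, Expos\'e XIX, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[DGF]{DGF} V.~Di Gennaro, D.~Franco, \emph{Monodromy of a family of hypersurfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009); arXiv:0803.1627.

\bibitem[FMW]{FMW} R.~Friedman, J.~Morgan, E.~Witten, \emph{Vector bundles and F theory}, Comm. Math. Phys. 187 (1997).

\bibitem[FLV]{FLV} L.~Fu, R.~Laterveer, C.~Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties} (with an appendix joint with M.~Shen), J. Math. Pures Appl. 130 (2019); arXiv:1708.02919.

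\bibitem[Fuj]{Fuj} T.~Fujita, \emph{Classification theories of polarized varieties}, Cambridge Univ. Press, 1990.

\bibitem[Hum]{Hum} J.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Univ. Press, 1990.

\bibitem[HL]{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Isk]{Isk} V.~Iskovskikh, \emph{Fano 3-folds. I}, Math. USSR Izv. 11 (1977).

\bibitem[JP]{JP} P.~Jahnke, T.~Peternell, \emph{Almost del Pezzo manifolds}, Adv. Geom. 8 (2008).

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[KP]{KP} A.~Kuznetsov, Yu.~Prokhorov, \emph{On higher-dimensional del Pezzo varieties}, Izv. Ross. Akad. Nauk Ser. Mat. 87:3 (2023), 75--148; arXiv:2206.01549.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986).

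\bibitem[Lvo]{Lvo} S.~Lvovski, \emph{On threefolds with the smallest nontrivial monodromy group}, arXiv:2201.10911.

\bibitem[Man]{Man} Yu.~Manin, \emph{Cubic forms}, 2nd ed., North-Holland, 1986.

\bibitem[M\'er]{Mer} J.-Y.~M\'erindol, \emph{Les singularit\'es simples elliptiques, leurs d\'eformations, les surfaces de del Pezzo et les transformations quadratiques}, Ann. Sci. \'Ec. Norm. Sup\'er. 15 (1982).

\bibitem[PSY]{PSY} N.~Pavic, J.~Shen, Q.~Yin, \emph{On O'Grady's generalized Franchetta conjecture}, Int. Math. Res. Not. (2017); arXiv:1604.02939.

\bibitem[Pro]{Pro} Yu.~Prokhorov, \emph{$G$-Fano threefolds, I}, Adv. Geom. 13 (2013); arXiv:1012.4959.

\end{thebibliography}

\end{document}
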